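\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Max}{Max}

\begin{document}
\begin{center}
\textbf{\Large On the 2-Adic Complexity of the Sidelnikov-Lempel-Cohn-Eastman Sequences and Other Binary Sequences with Optimal Autocorrelation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract}-We prove that every Sidelnikov-Lempel-Cohn-Eastman (SLCE) binary sequence of period $N=q-1\geq4$ has 2-adic complexity at least $cN$, where $c>0$ depends neither on the field $\F_q$ nor on the primitive element. In fixed characteristic we obtain the asymptotically maximal value $(1-o(1))N$ for every primitive element. We also show that for an arbitrary binary sequence with optimal autocorrelation, almost all decimations have 2-adic complexity at least $N-N^{o(1)}$.

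\noindent\textbf{keywords}-2-adic complexity, optimal autocorrelation, Sidelnikov sequences, decimations, Jacobi sums

\section{Introduction}

A binary sequence $S=(s_t)_{t\in\Z}$ of period $N$ has autocorrelation
$$A_S(\tau)=\sum_{t=0}^{N-1}(-1)^{s_{t+\tau}-s_t}.$$
Put $\Max A_S=\max_{0<\tau<N}|A_S(\tau)|$. We call the autocorrelation optimal if $\Max A_S$ is at most $4,3,2,3$ according as $N\equiv0,1,2,3\pmod 4$, and ideal if $A_S(\tau)=-1$ for $0<\tau<N$. The constructions are surveyed in \cite{CD}.

A keystream must also be hard to produce with a feedback with carry shift register. The size of the smallest such register is measured by the 2-adic complexity of Klapper and Goresky \cite{KG},
$$C_2(S)=\log_2\frac{2^N-1}{d},\qquad d=\gcd(S(2),2^N-1),\qquad S(x)=\sum_{t=0}^{N-1}s_tx^t.$$
It is less than $N$. The basic question is whether sequences with optimal autocorrelation come close to this limit.

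The question has been studied one family at a time. The maximum is attained by $m$-sequences \cite{TQ} and by all known sequences with ideal autocorrelation \cite{XQL,Hu}. The Legendre and Ding-Helleseth-Lam sequences are treated in \cite{XQL}, the two-prime generator in \cite{HW}, and the Ding-Helleseth-Martinsen (DHM) sequences by Zhang, Zhang, Yang and Feng \cite{ZZYF}. In these cases either the autocorrelation is constant or the Fourier transform takes few values, and this forces $d$ to divide a small integer.

The classical sequences of Sidelnikov \cite{Si} and of Lempel, Cohn and Eastman \cite{LCE} are of a different kind. They have optimal autocorrelation and period $q-1$ for every odd prime power $q$, but their Fourier coefficients involve Jacobi sums of all orders dividing $q-1$. Xiong, Qu and Li \cite[end of Section 4]{XQL} named two families for which their method fails and a new one may be needed: the DHM sequences, since treated in \cite{ZZYF}, and the SLCE sequences with $4\mid N$. For SLCE sequences, a gcd condition for maximality in terms of the autocorrelation appears in \cite{WLX}. The only lower bounds we know of that apply to all SLCE sequences have order $\log N$; compare \cite[Corollary 1]{CCOW}.

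We prove three results.
\begin{enumerate}
\item[(A)] There is an absolute constant $c>0$ such that $C_2(S)\geq cN$ for every SLCE sequence with $q\geq5$ (Theorem \ref{thm:linear}).
\item[(B)] For any binary sequence with optimal autocorrelation, all but a proportion $o(1)$ of its decimations have 2-adic complexity at least $N-N^{o(1)}$. In particular this bound holds for the SLCE sequences over $\F_q$ for almost all primitive elements (Theorem \ref{thm:average} and Corollary \ref{cor:average}).
\item[(C)] For every SLCE sequence over $\F_{p^m}$,
$$C_2(S)=N\Bigl(1-O\bigl((\log p)^{1/3}m^{-1/6}\bigr)\Bigr)$$
with an absolute implied constant (Theorem \ref{thm:smallchar}).
\end{enumerate}
Thus (A) settles the order of magnitude for the whole family. Our constant $c$ is effective but very small. We do not prove $C_2(S)\sim N$, or even $C_2(S)\geq N/2$, for every primitive element of a prime field.

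Section 2 defines the sequences and collects the tools. Section 3 contains the proof of (A), which is elementary, and Section 4 the proofs of (B) and (C). From now on $\log$ means $\log_2$, $\|\cdot\|$ is the Euclidean norm, and all constants implied by $O$ and $\ll$ are absolute.

\section{Preliminaries}

\subsection{Sidelnikov-Lempel-Cohn-Eastman (SLCE) sequences}

Let $q=p^m\geq5$ be a power of an odd prime $p$, let $N=q-1$ and $\F_q^*=\langle g\rangle$. Let $\eta$ be the quadratic character of $\F_q$, with $\eta(0)=0$. For $\epsilon=\pm1$, let $\eta_\epsilon$ agree with $\eta$ on $\F_q^*$, and put $\eta_\epsilon(0)=\epsilon$.

\begin{definition}
The SLCE sequence $S=S(q,g,\epsilon)$ is given by
$$(-1)^{s_t}=\eta_\epsilon(1+g^t).$$
\end{definition}

The choice $\epsilon=1$ is the sequence of \cite{Si,LCE}. The choice $\epsilon=-1$ changes one bit in each period and also gives optimal autocorrelation (see \cite{No}). Our results cover both. They also cover the reversed sequence, which is $S(q,g^{-1},\epsilon)$.

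For any binary sequence we have $\sum_{t=0}^{N-1}(-1)^{s_t}2^t=2^N-1-2S(2)$, and a cyclic shift multiplies $S(2)$ by a power of $2$ modulo $2^N-1$. So $d$ can be computed from any shift of the sequence of signs. Shifting an SLCE sequence by $N/2$ gives
\begin{equation}\label{eq:d}
d=\gcd(U(2)+\epsilon,\,2^N-1),\qquad U(x)=\sum_{t=0}^{N-1}\eta(1-g^t)x^t.
\end{equation}
We write $E=(2^N-1)/d$, so that $C_2(S)=\log E$.

\begin{lemma}\label{lem:F}
For $u\in\F_q$ define the real number
$$F(u)=\sum_{t=1}^{\infty}2^{-t}\eta_\epsilon(1-ug^{-t}).$$
Then $EF(u)\in\Z$. For each $r\in\F_q$ there is an integer $\nu(r)$ such that
$$F(ru)\equiv\nu(r)F(u)\pmod 1\qquad\text{for all }u\in\F_q.$$
\end{lemma}
\begin{proof}
We have $2F(u)=\eta_\epsilon(1-ug^{-1})+F(ug^{-1})$ and $F(0)=1$. So we may take $\nu(g^{-i})=2^i$ for $0\leq i<N$, and $\nu(0)=0$. Summing over periods gives $F(1)=(U(2)+\epsilon)/(2^N-1)$, which has denominator $E$ by \eqref{eq:d}. Finally $F(u)\equiv\nu(u)F(1)\pmod1$.
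\end{proof}

\subsection{Two facts on matrices}

If $H\neq0$ is a positive semidefinite Hermitian matrix, the Cauchy-Schwarz inequality for its nonzero eigenvalues gives
\begin{equation}\label{eq:rank}
\rank H\geq\frac{(\tr H)^2}{\tr H^2}.
\end{equation}
This is a standard way to bound ranks; see \cite{Al}, and \cite{BDWY} for incidence matrices.

The second fact concerns the Paley matrix $(\eta(z-y))$. For $Z\subset\F_q$ and $f\in\R^Z$ put
$$Qf(z)=\sum_{y\in Z}\eta(z-y)f(y)\qquad(z\in\F_q).$$

\begin{lemma}\label{lem:paley}
Suppose that $|Z|\leq q/4$. There are orthonormal vectors $v_1,\dots,v_\rho\in\R^Z$, with $0\leq\rho\leq4|Z|^2/q$, such that for all $f\in\R^Z$
$$\|f\|^2\leq2\max_{z\notin Z}|Qf(z)|^2+2\sum_{i=1}^{\rho}\langle f,v_i\rangle^2.$$
\end{lemma}
\begin{proof}
The sum $\sum_z\eta(z-y)\eta(z-y')$ is $q-1$ for $y=y'$ and $-1$ otherwise. Hence $\sum_{z\in\F_q}Qf(z)^2=q\|f\|^2-(\sum_yf(y))^2$, which lies between $\frac34q\|f\|^2$ and $q\|f\|^2$.

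The quadratic form $\sum_{z\in Z}Qf(z)^2$ has trace at most $|Z|^2$ and eigenvalues in $[0,q]$. From an orthonormal eigenbasis take the vectors $v_i$ with eigenvalue greater than $q/4$. There are at most $4|Z|^2/q$ of them, and the form is at most $\frac q4\|f\|^2+q\sum_i\langle f,v_i\rangle^2$. Subtracting, we get
$$\sum_{z\notin Z}Qf(z)^2\geq\frac q2\|f\|^2-q\sum_i\langle f,v_i\rangle^2.$$
The sum on the left has at most $q$ terms.
\end{proof}

\subsection{Gauss sums and Jacobi sums}

This subsection is needed only for (C). Let $G(\chi)=\sum_{y\in\F_q^*}\chi(y)e^{2\pi i\operatorname{Tr}(y)/p}$ be the Gauss sum of a character $\chi$ of $\F_q^*$. Then $G(1)=-1$, and $|G(\chi)|=\sqrt q$ for $\chi\ne1$. The values of $U$ at the $N$-th roots of unity are the Jacobi sums
$$J(\chi)=U(\chi(g))=\sum_{y\in\F_q^*}\chi(y)\eta(1-y).$$
We have $J(\eta)=\pm1$, and
\begin{equation}\label{eq:jacobi}
J(\chi)=\frac{G(\chi)G(\eta)}{G(\chi\eta)}\qquad(\chi\neq\eta).
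\end{equation}

Fix an embedding of $\overline{\mathbb Q}$ in $\overline{\mathbb Q}_p$. Let $v$ be the valuation with $v(p)=1$, let $\varpi$ be the Teichm\"uller character, and let $s_p(a)$ be the sum of the base $p$ digits of $a$. Stickelberger's theorem \cite[Chapter 11]{BEW} states that
\begin{equation}\label{eq:stick}
v(G(\varpi^{-a}))=\frac{s_p(a)}{p-1}\qquad(0\leq a<N).
\end{equation}

We also use Katz's bound for hypergeometric sums \cite[Theorem 8.4.2]{Ka}. If the characters $\alpha_1,\dots,\alpha_h,\beta_1,\dots,\beta_h$ satisfy $\alpha_i\neq\beta_j$ for all $i,j$, then
\begin{equation}\label{eq:katz}
\Bigl|\frac1N\sum_\chi\prod_{i=1}^hG(\chi\alpha_i)\overline{G(\chi\beta_i)}\Bigr|\leq hq^{h-1/2}.
\end{equation}
Indeed, up to sign the average is the trace of Frobenius on the stalk at $1$ of a hypergeometric sheaf of type $(h,h)$. This stalk has dimension at most $h$ and weights at most $2h-1$.

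\section{A Linear Lower Bound of $C_2(S)$}

\begin{theorem}\label{thm:linear}
There is an absolute constant $c>0$ such that
$$C_2(S(q,g,\epsilon))\geq c(q-1)$$
for every odd prime power $q\geq5$, every primitive element $g$ of $\F_q$, and $\epsilon=\pm1$.
\end{theorem}

The proof starts from the identity
\begin{equation}\label{eq:centre}
\eta\bigl(z-(a+rg^{-t})\bigr)=\eta(z-a)\,\eta\Bigl(1-\frac r{z-a}\,g^{-t}\Bigr)\qquad(z\neq a).
\end{equation}
It says that a row of the Paley matrix, read along a geometric progression about a centre $a$, is essentially a shift of $S$ or of its complement. If $E$ is small, each centre therefore yields many combinations of columns whose entries are almost integers. We will pack progressions with many different centres into one small set of columns, and show that it cannot carry that many combinations.

An SLCE sequence is not constant, so $C_2(S)>0$. We may therefore assume throughout this section that $q$ exceeds a suitable absolute constant. Put
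$$D=\lceil2^{12}\log q\rceil,\qquad T=4D.$$
A \emph{run} $\ell$ with \emph{centre} $a_\ell\in\F_q$ is a sequence of points
$$y_\ell(t)=a_\ell+r_\ell g^{-t}\qquad(1\leq t\leq T),$$
where $r_\ell\in\F_q$. The first lemma is a pigeonhole argument in the manner of Thue and Siegel.

\begin{lemma}\label{lem:criterion}
Let $\mathcal L$ be a finite indexed family of runs with at most $K$ distinct centres. Suppose that all their centres and points lie in a set $Z$ with $|Z|\leq q/4$. Let $P\subset Z$ be nonempty, and suppose that:
\begin{enumerate}
\item[(i)] each $y\in P$ has a time $t(y)\in\{D+1,\dots,2D\}$ such that $y_\ell(t)=y$ with $\ell\in\mathcal L$ and $1\le t\le T$ implies $t=t(y)$;
\item[(ii)] each point of $P$ lies on at least $D$ runs of $\mathcal L$;
\item[(iii)] two distinct points of $P$ lie on at most one common run of $\mathcal L$.
\end{enumerate}
Then
\begin{equation}\label{eq:criterion}
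K\,C_2(S)\geq\frac{D|P|}4-|Z|\log q-\frac{16D|Z|^2}q.
\end{equation}
\end{lemma}
\begin{proof}
(A). \emph{The incidence matrix has large rank.} Let $M$ be the $P\times\mathcal L$ incidence matrix, and let $\mu(y)\geq D$ be the number of runs through $y$. By (i), a run contains at most $D$ points of $P$. Let
$$H_{y,y'}=\frac{(MM^{\mathsf T})_{y,y'}}{\sqrt{\mu(y)\mu(y')}}.$$
The diagonal entries of $H$ are $1$. Row $y$ has at most $\mu(y)D$ other nonzero entries, and by (iii) the square of each is at most $1/(\mu(y)D)$. Thus $\tr H=|P|$ and $\tr H^2\leq2|P|$. By \eqref{eq:rank}, $n=\rank M\geq|P|/2$.

Choose a nonsingular $n\times n$ submatrix $M_0$, with rows $P_0$ and columns $\mathcal L_0$. Hadamard's inequality gives $|\det M_0|\leq D^{n/2}\leq2^{Dn/2}$. The image of $M_0$ acting on $(\Z/2^D\Z)^n$ has index at most $|\det M_0|$. Hence there is a set $\Lambda\subset\{0,\dots,2^D-1\}^{\mathcal L_0}$ such that the vectors $M_0\lambda$, $\lambda\in\Lambda$, are distinct modulo $2^D$, and
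\begin{equation}\label{eq:Lambda}
\log|\Lambda|\geq Dn/2\geq D|P|/4.
\end{equation}

(B). \emph{Pigeonholes.} Let $\mathbf 1_y\in\R^Z$ be the indicator of $y$. For $\lambda\in\Z^{\mathcal L_0}$ put
$$\theta_\lambda=\sum_{\ell\in\mathcal L_0}\lambda_\ell\sum_{t=1}^T2^{-t}\mathbf 1_{y_\ell(t)},$$
and let $f_\lambda\in[0,1)^Z$ be the vector of fractional parts of $\theta_\lambda$. Take $v_1,\dots,v_\rho$ from Lemma \ref{lem:paley}. To each $\lambda\in\Lambda$ attach the following data:
\begin{enumerate}
\item[(a)] the residue of $\sum_{\ell\in\mathcal L_0:\,a_\ell=a}\lambda_\ell\nu(r_\ell)$ modulo $E$, for each centre $a$;
\item[(b)] the integer $\lfloor qf_\lambda(y)\rfloor$, for each $y\in Z$;
\item[(c)] the integer $\lfloor2^{3D}\langle f_\lambda,v_i\rangle\rfloor$, for each $i\leq\rho$.
\end{enumerate}
Since $\|f_\lambda\|\leq\sqrt q$, each integer in (c) takes at most $2^{4D}$ values. So there are at most $E^Kq^{|Z|}2^{4D\rho}$ possibilities for the data. We claim that the data determine $\lambda$. With \eqref{eq:Lambda} and $\rho\leq4|Z|^2/q$, this gives \eqref{eq:criterion}.

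(C). \emph{Proof of the claim.} Suppose that $\lambda'\neq\lambda''$ in $\Lambda$ have the same data. Put $\lambda=\lambda'-\lambda''$ and $f=f_{\lambda'}-f_{\lambda''}$. Then $f-\theta_\lambda\in\Z^Z$.

Let $z\notin Z$, so that $z$ is neither a centre nor a point of a run. By Lemma \ref{lem:F} and (a),
\begin{align*}
X(z)&:=\sum_{\ell\in\mathcal L_0}\lambda_\ell\,\eta(z-a_\ell)F\Bigl(\frac{r_\ell}{z-a_\ell}\Bigr)\\
&\equiv\sum_a\eta(z-a)F\Bigl(\frac1{z-a}\Bigr)\sum_{\ell\in\mathcal L_0:\,a_\ell=a}\lambda_\ell\nu(r_\ell)\equiv0\pmod1.
\end{align*}
By \eqref{eq:centre}, cutting off each series $F$ in the definition of $X(z)$ after $T$ terms gives exactly $Q\theta_\lambda(z)$. Therefore
$$|Q\theta_\lambda(z)-X(z)|\leq n2^D2^{-T}\leq q2^{-3D}.$$
Since $Q$ has integer entries, $Qf(z)$ is also within $q2^{-3D}$ of an integer. By (b) we have $|Qf(z)|\leq|Z|/q\leq1/4$, so this integer is $0$. Lemma \ref{lem:paley} and (c) now give
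\begin{equation}\label{eq:tiny}
\|f\|^2\leq2q^22^{-6D}+2\rho\,2^{-6D}<2^{-4D}.
\end{equation}

On the other hand, $(M_0\lambda)_y\not\equiv0\pmod{2^D}$ for some $y\in P_0$. By (i) we have $\theta_\lambda(y)=2^{-t(y)}(M_0\lambda)_y$ with $D<t(y)\leq2D$. So $f(y)$ is a nonzero multiple of $2^{-2D}$, contrary to \eqref{eq:tiny}.
\end{proof}

We want to apply the lemma with $K\ll D$ and $|P|\gg q$. The runs will be built from a small set of sums of powers of $g$ in which many summands can be moved. The construction is a weighted form of the usual argument that produces F{\o}lner sets from balls of slow growth. It makes no assumption about the additive relations among the powers of $g$.

\begin{lemma}\label{lem:folner}
There are absolute constants $0<\kappa<1\leq L$ with the following property. For large $q$ there are nonempty sets $B\subset B'\subset\F_q$ with $|B'|\leq\min(4|B|,q^{1/3})$, and for each $w\in B$ there is a set $I(w)\subset\{\pm g^i:|i|\leq LT\}$ with $|I(w)|\geq\kappa T$, such that
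\begin{equation}\label{eq:move}
w-b+bg^t\in B'\qquad(b\in I(w),\ |t|\leq T).
\end{equation}
\end{lemma}
\begin{proof}
Let $\Psi(x)=3x\log(7/x)$, which tends to $0$ with $x$. Fix $0<\gamma\leq1/2$ with $\Psi(\gamma)\leq2^{-17}$, and then $0<\kappa\leq\gamma/2$ with $\Psi(2\kappa)\leq\gamma/20$. Put
$$L=\frac1{\kappa\gamma},\qquad k_0=\gamma T,\qquad h=\frac T{\gamma^2}.$$
Since $-1=g^{N/2}$ and $q$ is large, the elements $\pm g^i$ with $|i|\leq LT$ are distinct.

Define the weight of a finitely supported integer vector $(n_i)_{i\in\Z}$ to be $\sum_i|n_i|(1+|i|/h)$. For real $k\geq0$, let $B(k)$ be the set of all $\sum_in_ig^i\in\F_q$ with $(n_i)$ of weight at most $k$.

We first count the vectors of weight at most $k_0$ with exactly $j$ nonzero entries, where $1\leq j\leq k_0$. For $X\geq j$, the number of integer $j$-tuples whose absolute values have sum at most $X$ is at most $2^j\binom{\lfloor X\rfloor+j}{j}\leq(4eX/j)^j$. Apply this with $X=hk_0$ to the positions and with $X=k_0$ to the entries, and divide by $j!\geq(j/e)^j$. As $hk_0^2=T^3$, the count is at most
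$$(16e^3T^3/j^3)^j\leq(7T/j)^{3j}.$$
The last expression increases with $j$ for $j\leq T$. So for $0<x\leq\gamma$, at most $(T+1)2^{T\Psi(x)}$ vectors of weight at most $k_0$ have at most $xT$ nonzero entries.

Taking $x=\gamma$ and using $T\leq2^{15}\log q$, we get
$$|B(k_0)|\leq(T+1)q^{1/4}\leq q^{1/3}.$$
Call a vector \emph{thin} if it has at most $2\kappa T$ nonzero entries. Taking $x=2\kappa$, we see that at most $\frac12\cdot2^{k_0/10}$ thin vectors have weight at most $k_0$. There are two cases.

(1). Suppose that $|B(k_0/2)|\geq2^{k_0/10}$. The interval $[k_0/2,k_0]$ contains $T>\log q$ consecutive steps of length $\gamma^2$, and $|B(k)|$ cannot double at each of them. So for some $k\in[k_0/2,k_0-\gamma^2]$ we have $|B(k+\gamma^2)|\leq2|B(k)|$. Put $B'=B(k+\gamma^2)$. Let $B$ be the set of elements represented by a vector of weight at most $k$ that is not thin. Then $|B|\geq|B(k)|/2\geq|B'|/4$.

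For $w\in B$ choose such a vector $(n_i)$, and put
$$I(w)=\{\operatorname{sgn}(n_i)g^i:\ n_i\neq0,\ |i|\leq LT\}.$$
At most $hk_0/(LT)=\kappa T$ nonzero entries have $|i|>LT$, so $|I(w)|\geq\kappa T$. Moving one unit from position $i$ to position $i+t$ raises the weight by at most $|t|/h\leq\gamma^2$. This proves \eqref{eq:move}.

(2). Suppose that $|B(k_0/2)|<2^{k_0/10}$. The interval $[0,k_0/2]$ contains at least $k_0/10$ consecutive steps of length $4$. So $|B(k+4)|\leq2|B(k)|$ for some $k\in[0,k_0/2-4]$. Put $B=B(k)$, $B'=B(k+4)$ and $I(w)=\{g,g^2,\dots,g^T\}$. Adding $-b+bg^t$ raises the weight by at most $2+3T/h\leq4$, which again proves \eqref{eq:move}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
(A). \emph{A model for the runs.} Take $B$, $B'$ and $I(w)$ from Lemma \ref{lem:folner}. Put $j_0=\lfloor2^{-17}q/(T|B'|^2)\rfloor\geq1$ and
\begin{align*}
\Omega&=\{1,\dots,T\}\times\{1,\dots,j_0\}\times B'\times B',\\
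\Omega_0&=\{D+1,\dots,2D\}\times\{1,\dots,j_0\}\times B\times B.
\end{align*}
Then
\begin{equation}\label{eq:Omega}
2^{-18}q\leq|\Omega|\leq2^{-17}q,\qquad|\Omega_0|\geq|\Omega|/64.
\end{equation}
Let $\mathcal C=\{\pm g^i:|i|\leq(L+1)T\}$. A \emph{path} of \emph{type} $(c_1,c_2)\in\mathcal C^2$ is a subset of $\Omega$ of the form
\begin{equation}\label{eq:path}
\{(t,\,j,\,r_1+c_1g^t,\,r_2+c_2g^t):1\leq t\leq T\},\qquad r_1,r_2\in\F_q.
\end{equation}
Since $g,\dots,g^T$ are distinct, any two points of a path determine the path and its type.

Let $\omega=(t_0,j,w_1,w_2)\in\Omega_0$, and choose $b_i\in I(w_i)$ for $i=1,2$. With $c_i=b_ig^{-t_0}$ and $r_i=w_i-b_i$, the set \eqref{eq:path} contains $\omega$, and it lies in $\Omega$ by \eqref{eq:move}. So $\omega$ lies on paths of at least $\kappa^2T^2$ different types.

(B). \emph{Random choices.} Form $\Gamma\subset\mathcal C^2$ by keeping each type independently with probability $1/(\kappa^2T)$. The expected size of $\Gamma$ is $O(D)$. For $\omega\in\Omega_0$, the number of types in $\Gamma$ of paths through $\omega$ is a binomial variable with mean at least $T=4D$. By Chebyshev's inequality, it is less than $D$ with probability at most $1/D$.

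Choose also $\beta,\xi_1,\dots,\xi_{j_0}\in\F_q$ uniformly and independently, and define
$$\pi:\Omega\to\F_q,\qquad\pi(t,j,w_1,w_2)=g^{-t}(\xi_j+w_1+\beta w_2).$$
Two distinct points of $\Omega$ have the same image with probability at most $1/q$. Indeed, if they differ in $t$ or $j$, equality is a nontrivial linear condition on the $\xi_j$. Otherwise it is either a nontrivial linear condition on $\beta$ or impossible.

Call $\omega\in\Omega_0$ \emph{good} if it is the only preimage of $\pi(\omega)$ in $\Omega$ and lies on at least $D$ paths with type in $\Gamma$. A given $\omega\in\Omega_0$ fails to be good with probability at most $2^{-17}+1/D<1/8$. By Markov's inequality we can fix the choices so that $|\Gamma|\ll D$ and at least half of $\Omega_0$ is good.

(C). \emph{Conclusion.} The map $\pi$ sends the path \eqref{eq:path} to the run
$$y(t)=(c_1+\beta c_2)+(\xi_j+r_1+\beta r_2)g^{-t},$$
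whose centre depends only on the type. Let $\mathcal L$ be the family of these runs, indexed by the paths with type in $\Gamma$. It has at most $K=|\Gamma|\ll D$ centres. Let $Z$ consist of $\pi(\Omega)$ and the centres, and let $P$ be the image of the good points. Then
$$|Z|\leq2|\Omega|\leq q/4,\qquad|P|\geq|\Omega|/128.$$

Each $y\in P$ has a single preimage. We let $t(y)$ be its first coordinate, and (i) of Lemma \ref{lem:criterion} follows. Condition (ii) holds by the definition of good points. Condition (iii) holds because two points of $\Omega$ lie on at most one path. By \eqref{eq:criterion}, \eqref{eq:Omega} and $\log q\leq2^{-12}D$,
$$K\,C_2(S)\geq D|\Omega|\,(2^{-9}-2^{-11}-2^{-11})\geq2^{-28}Dq.$$
Since $K\ll D$, we obtain $C_2(S)\gg q$.
\end{proof}

\section{Asymptotic Determination of $C_2(S)$}

We now estimate the distance from the maximum,
$$\Delta(S)=\log(2^N-1)-C_2(S)=\log d.$$
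The first result holds for all binary sequences. For $a\in\Z_N^*$, let $S^{(a)}=(s_{at})_{t\in\Z}$ be the decimation of $S$ by $a$. Let $\varphi$ be Euler's function, and let $\sigma_0(N)=N^{o(1)}$ be the number of divisors of $N$.

The proof refines the circulant determinant method of \cite{XQL}. We split the determinant into norms from cyclotomic fields. Each norm is too large to control a single decimation, but different decimations use coprime parts of it.

\begin{theorem}\label{thm:average}
For every binary sequence $S$ of period $N$,
$$\frac1{\varphi(N)}\sum_{a\in\Z_N^*}\Delta(S^{(a)})\leq\frac32\sigma_0(N)\log N+\frac{\log3}N\sum_{\tau=1}^{N-1}A_S(\tau)^2.$$
\end{theorem}
\begin{proof}
Put $W_a(x)=\sum_{t=0}^{N-1}(-1)^{s_{at}}x^t$. For $n\mid N$ put $d_{a,n}=\gcd(W_a(2),\Phi_n(2))$, where $\Phi_n$ is the cyclotomic polynomial. Then
$$\Delta(S^{(a)})\leq\sum_{n\mid N}\log d_{a,n}.$$
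Fix $n\mid N$ and a primitive $n$-th root of unity $\zeta$.

(1). Suppose that $W_1(\zeta)\neq0$. Since $\Z[\zeta]/(\zeta-2)\cong\Z/\Phi_n(2)\Z$, the integer $d_{a,n}$ is the norm of the ideal $(W_a(\zeta),\zeta-2)$. Applying the automorphism $\zeta\mapsto\zeta^a$ shows that it is also the norm of
$$\mathfrak a_a=(W_1(\zeta),\,\zeta^a-2).$$
In particular it depends only on $a$ modulo $n$.

Let $\mathfrak b_a$ be the part of $\mathfrak a_a$ prime to $n$. If a prime $l$ divides both $n$ and $\Phi_n(2)$, then $l$ is odd and $2^{n/l}\equiv2^n\equiv1\pmod l$. In that case $\Phi_n(2)$ divides $(2^n-1)/(2^{n/l}-1)\equiv l\pmod{l^2}$, so $l^2\nmid\Phi_n(2)$. Hence $d_{a,n}\leq n\operatorname{Norm}\mathfrak b_a$.

Distinct $n$-th roots of unity remain distinct modulo every prime ideal not dividing $n$. So the ideals $\mathfrak b_a$, $a\in\Z_n^*$, are pairwise coprime. They all divide $W_1(\zeta)$, and therefore
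$$\prod_{a\in\Z_n^*}d_{a,n}\leq n^{\varphi(n)}|\operatorname{Norm}W_1(\zeta)|\leq(nN)^{\varphi(n)}.$$
Thus the average of $\log d_{a,n}$ over $\Z_N^*$ is at most $\log(nN)$. These divisors contribute at most $\sum_{n\mid N}\log(nN)=\frac32\sigma_0(N)\log N$.

(2). If $W_1(\zeta)=0$, we use $d_{a,n}\leq\Phi_n(2)\leq3^{\varphi(n)}$. These divisors contribute at most $z\log3$, where $z$ is the number of $N$-th roots of unity at which $W_1$ vanishes. By Parseval's identity,
\[
zN^2\leq\sum_{\xi^N=1}\bigl(|W_1(\xi)|^2-N\bigr)^2=N\sum_{\tau=1}^{N-1}A_S(\tau)^2.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:average}
Let $S$ be any binary sequence of period $N$ with $\Max A_S\leq4$. Put $\Delta_0=\frac32\sigma_0(N)\log N+26$, and let $X\geq1$.
\begin{enumerate}
\item[(1)] We have $C_2(S^{(a)})\geq\log(2^N-1)-X\Delta_0$ for all but at most $\varphi(N)/X$ values of $a\in\Z_N^*$.
\item[(2)] For each $q$ and $\epsilon$, the same bound holds for $S(q,g,\epsilon)$ for all but a proportion $1/X$ of the primitive elements $g$.
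\item[(3)] If $S^{(a)}$ is a cyclic shift of $S$ for all $a$ in a subgroup of index $f$ in $\Z_N^*$, then $C_2(S)\geq\log(2^N-1)-f\Delta_0$.
\end{enumerate}
\end{corollary}
\begin{proof}
The numbers $\Delta(S^{(a)})$ are nonnegative. Their average is at most $\Delta_0$, because $16\log3<26$. This gives (1) and (3). For (2), note that $S(q,g,\epsilon)^{(a)}=S(q,g^a,\epsilon)$.
\end{proof}

\begin{remark}
Taking $X=\log N$ gives (B). For the DHM sequences, (3) applies with $f=\sigma_0(N)=4$. It gives $C_2(S)=N-O(\log N)$ without cyclotomic numbers, though not the finer information in \cite{ZZYF}.
\end{remark}

We return to the SLCE sequences, and show that in small characteristic $\Delta(S)=o(N)$ for every primitive element. Let $R=\Z[x]/(x^N-1)$, identified with $\Z^N$ through the basis $1,x,\dots,x^{N-1}$, and regard $U$ as an element of $R$. We use many powers of $U$ to make a gcd small, an idea reminiscent of \cite{BCZ}. For this we need to know that polynomials in $x$ and $U$ of low degree in $x$ fill most of $R\otimes\C$.

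\begin{lemma}\label{lem:span}
Let $r\geq1$ and $1\leq n\leq N$. The elements $U^jx^t$ with $0\leq j<r$ and $0\leq t<n$ span a subspace of $R\otimes\C$ of codimension
$$O\Bigl(\frac{N^2}{rn}+\frac{rN\sqrt q}n\Bigr).$$
\end{lemma}
\begin{proof}
Evaluation at $x=\chi(g)$ identifies $R\otimes\C$ with the space of functions of $\chi$, isometrically up to a scalar. Put $u(\chi)=J(\chi)/\sqrt q$ for $\chi\neq1,\eta$, and $u(1)=u(\eta)=1$. Multiplication by $u$ is unitary. Replacing $U$ by $u$ changes the dimension of the span by at most $2$.

Let $\psi\neq1$ be a character. By \eqref{eq:jacobi}, for all but at most four $\chi$,
$$u(\chi\psi)\overline{u(\chi)}=q^{-2}\,G(\chi\psi)G(\chi\eta)\,\overline{G(\chi\psi\eta)G(\chi)}.$$
Both sides always have modulus at most $1$, and the sets $\{\psi,\eta\}$ and $\{\psi\eta,1\}$ are disjoint. So \eqref{eq:katz} with $h=2|j|$ gives
\begin{equation}\label{eq:corr}
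\sum_\chi\bigl(u(\chi\psi)\overline{u(\chi)}\bigr)^j\ll|j|\sqrt q\qquad(j\neq0).
\end{equation}

Let $\Pi$ be the orthogonal projection onto the span of $1,x,\dots,x^{n-1}$. Its matrix entries are $b(\chi\overline{\chi'})$, where $b(\psi)=N^{-1}\sum_{t=0}^{n-1}\psi(g)^t$. We have $b(1)=n/N$ and $\sum_\psi|b(\psi)|^2=n/N$. For $j\neq0$, \eqref{eq:corr} gives
$$\tr(\Pi u^j\Pi u^{-j})=\sum_\psi|b(\psi)|^2\sum_\chi\bigl(u(\chi\psi)\overline{u(\chi)}\bigr)^j=\frac{n^2}N+O\Bigl(\frac{|j|n\sqrt q}N\Bigr).$$
The range of $H=\sum_{j=0}^{r-1}u^j\Pi u^{-j}$ is the span of the $u^jx^t$. Moreover
$$\tr H=rn,\qquad\tr H^2\leq\frac{r^2n^2}N\Bigl(1+\frac N{rn}+O\Bigl(\frac{r\sqrt q}n\Bigr)\Bigr).$$
The lemma follows from \eqref{eq:rank}.
\end{proof}

\begin{theorem}\label{thm:smallchar}
For $q=p^m$, every primitive element $g$ and $\epsilon=\pm1$,
$$\Delta(S(q,g,\epsilon))\ll N\Bigl(\frac{\log p}{\sqrt m}\Bigr)^{1/3}.$$
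In particular $C_2(S)=(1-o(1))N$, uniformly in $g$, whenever $m/(\log p)^2\to\infty$.
\end{theorem}
\begin{proof}
Put $\delta=\log p/\sqrt m$. Since $\Delta(S)\leq N$, we may assume that $\delta\leq1/2$, and then $m>10$. Put
$$k=\lfloor m/2\rfloor,\qquad r=\lceil\delta^{-2/3}\rceil\leq m,\qquad n=\lceil N/\sqrt r\rceil.$$
Let $d'$ be the part of $d$ prime to $p$. As $p\nmid N$, the power of $p$ dividing $2^N-1$ also divides $2^{p-1}-1$. Hence
\begin{equation}\label{eq:dprime}
\log d\leq\log d'+p\leq\log d'+\sqrt q.
\end{equation}

(A). \emph{Frobenius gives $k$ congruences.} For $0\leq i<k$ put $z_i=2^{p^{m-i}}$, and let
$$\ev_i:R[1/p]\to\Z/d'\Z$$
be the ring homomorphism with $x\mapsto z_i$. Since $\eta(1-y^p)=\eta(1-y)$, we have $U(x^p)=U(x)$ in $R$. By \eqref{eq:d} and $p^m\equiv1\pmod N$,
\begin{equation}\label{eq:ev}
\ev_i(U)=-\epsilon,\qquad\ev_i(x^{p^i})=2.
\end{equation}

Write $\ev=(\ev_0,\dots,\ev_{k-1})$. The image of $\prod_{j<i}(x-z_j)$ vanishes in the coordinates $j<i$, and equals $\prod_{j<i}(z_i-z_j)$ in coordinate $i$. Consequently
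$$|\ev(R)|\geq\prod_{i<k}\frac{d'}{\gcd\bigl(d',\prod_{j<i}(z_i-z_j)\bigr)}.$$
For $j<i<k$ we have $\gcd(2^N-1,z_i-z_j)=2^{\gcd(N,\,p^{i-j}-1)}-1\leq2^{\sqrt q}$. Therefore
\begin{equation}\label{eq:lower}
\log|\ev(R)|\geq k\log d'-k^2\sqrt q.
\end{equation}

The element $V=\prod_{i<k}(x^{p^i}-2)$ lies in the kernel of $\ev$ and is invertible in $R\otimes\R$. The absolute values of its coefficients have sum at most $3^k$. Dividing by $V$ and rounding, we see that each element of $R$ is congruent modulo $VR$ to one with coefficients at most $3^k$ in absolute value. Choose a set $\mathcal H$ of such elements that $\ev$ maps bijectively onto $\ev(R)$.

(B). \emph{The element $\alpha=p^{-k}U$ is nearly integral.} Let
$$\mathcal M=R+\alpha R+\dots+\alpha^{r-1}R\subset R[1/p].$$
The index $[\mathcal M:R]$ is a power of $p$. Let $\mathcal O$ be the ring of integers of the unramified extension of $\mathbb Q_p$ of degree $m$. Evaluation at the $N$-th roots of unity gives $R\otimes\mathcal O\cong\mathcal O^N$, and so
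$$\log[\mathcal M:R]=(r-1)\log p\,\sum_\chi\max\bigl(0,\,k-v(J(\chi))\bigr).$$
For uniform $a\in\{0,\dots,q-1\}$, the quantity $s_p(a)/(p-1)$ has mean $m/2$ and variance at most $m/4$. By \eqref{eq:stick}, $\sum_\chi|v(G(\chi))-m/2|\leq q\sqrt m/2$. Since $v(G(\eta))=m/2$, \eqref{eq:jacobi} gives $\sum_\chi|v(J(\chi))-m/2|\leq q\sqrt m+m$. Thus
\begin{equation}\label{eq:index}
\log[\mathcal M:R]\ll rN\sqrt m\log p.
\end{equation}
Also $|J(\chi)|\leq\sqrt q$ for all $\chi$, so multiplication by $\alpha$ has operator norm at most $\sqrt p$.

(C). \emph{A large set with a small image.} By Lemma \ref{lem:span}, we can select $N'$ linearly independent elements $\alpha^jx^t$ with $0\le j<r$ and $0\le t<n$, where
\begin{equation}\label{eq:codim}
N-N'\ll N/\sqrt r+r^{3/2}\sqrt q.
\end{equation}
Let $\mathcal X\subset\mathcal M$ be the set of their linear combinations with coefficients in $\{0,\dots,3^k-1\}$. Then $|\mathcal X|=3^{kN'}$. Each element of $\mathcal X$ has the form $X=\sum_{j<r}\alpha^jA_j(x)$, where $\deg A_j<n$ and the coefficients of $A_j$ lie in $[0,3^k)$. In particular
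$$\|X\|\leq rp^{r/2}3^k\sqrt N.$$

By \eqref{eq:ev}, $\ev_i(X)=p^{-k(r-1)}\ev_i(A)$, where
$$A(x)=\sum_{j<r}(-\epsilon)^jp^{k(r-1-j)}A_j(x).$$
This is an integer polynomial of degree less than $n$, with coefficients at most $q^r$ in absolute value. Write $A(x)=\sum_{0\leq l<p^i}x^lA^{(l)}(x^{p^i})$. Then $\ev_i(A)$ is determined by the $p^i$ integers $A^{(l)}(2)$. If $n_l$ is the number of $t\in[0,n)$ with $t\equiv l\pmod{p^i}$, then $|A^{(l)}(2)|<q^r2^{n_l}$, and $\sum_ln_l=n$. So $\ev_i$ takes at most $2^n(2q^r)^{p^i}$ values on $\mathcal X$. It follows that
\begin{equation}\label{eq:image}
\log|\ev(\mathcal X)|\leq kn+O(kr\sqrt q\log q).
\end{equation}

(D). \emph{Counting.} Choose $\mathcal Y\subset\mathcal X$ on which $\ev$ is constant, with $|\mathcal Y|\geq|\mathcal X|/|\ev(\mathcal X)|$. The sums $Y+H$ with $Y\in\mathcal Y$ and $H\in\mathcal H$ are distinct, because $\ev(Y+H)$ determines $H$. They lie in $\mathcal M$ and have norm at most $\varrho\sqrt N$, where $\varrho=2rp^{r/2}3^k$.

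Placing a unit cube around each point shows that a coset of $\Z^N$ has at most $\bigl(\sqrt{2\pi e}\,(\varrho+\frac12)\bigr)^N\leq(7\varrho)^N$ points of norm at most $\varrho\sqrt N$. Hence
$$\frac{3^{kN'}\,|\ev(R)|}{|\ev(\mathcal X)|}\leq[\mathcal M:R]\,(7\varrho)^N,$$
and so
$$\log|\ev(R)|\leq\log|\ev(\mathcal X)|+\log[\mathcal M:R]+k(N-N')\log3+O(rN\log p).$$
Insert \eqref{eq:lower}--\eqref{eq:image}, divide by $k$, and use \eqref{eq:dprime}. Since $k\geq m/3$ and $k,r\leq m\leq\log q$, we find
\[
\log d\ll\frac N{\sqrt r}+r\delta N+\sqrt q\,(\log q)^2\ll\delta^{1/3}N.\qedhere
\]
\end{proof}

We close with an example in which $C_2(S)$ depends on the primitive element. It also shows that the maximum is not always attained.

\begin{example}
Let $q=11$ and $\epsilon=1$, so that $2^N-1=1023=3\cdot11\cdot31$. The four primitive elements give the following sequences.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
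\hline
$g$ & $s_0s_1\cdots s_9$ & $S(2)$ & $d$ & $C_2(S)$\\ \hline
2 & 1000101101 & $721=7\cdot103$ & 1 & $\log1023$\\ \hline
6 & 1101101000 & $91=7\cdot13$ & 1 & $\log1023$\\ \hline
7 & 1110000110 & $391=17\cdot23$ & 1 & $\log1023$\\ \hline
8 & 1011000011 & $781=11\cdot71$ & 11 & $\log93$\\ \hline
\end{tabular}
\end{center}
\end{example}

\begin{thebibliography}{99}
\bibitem{Al} N. Alon, Perturbed identity matrices have high rank: proof and applications, \emph{Combin. Probab. Comput.} 18 (2009), 3--15.
\bibitem{BDWY} B. Barak, Z. Dvir, A. Wigderson and A. Yehudayoff, Rank bounds for design matrices with applications to combinatorial geometry and locally correctable codes, \emph{Proc. STOC 2011}, 519--528.
\bibitem{BEW} B. C. Berndt, R. J. Evans and K. S. Williams, \emph{Gauss and Jacobi Sums}, Wiley, 1998.
\bibitem{BCZ} Y. Bugeaud, P. Corvaja and U. Zannier, An upper bound for the G.C.D. of $a^n-1$ and $b^n-1$, \emph{Math. Z.} 243 (2003), 79--84.
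\bibitem{CD} Y. Cai and C. Ding, Binary sequences with optimal autocorrelation, \emph{Theoret. Comput. Sci.} 410 (2009), 2316--2322.
\bibitem{CCOW} Z. Chen, Z. Chen, J. Obrovsky and A. Winterhof, Maximum-order complexity and 2-adic complexity, arXiv:2309.12769.
\bibitem{HW} R. Hofer and A. Winterhof, On the 2-adic complexity of the two-prime generator, \emph{IEEE Trans. Inf. Theory} 64 (2018), 5957--5960.
\bibitem{Hu} H. Hu, Comments on ``A new method to compute the 2-adic complexity of binary sequences'', \emph{IEEE Trans. Inf. Theory} 60 (2014), 5803--5804.
\bibitem{Ka} N. M. Katz, \emph{Exponential Sums and Differential Equations}, Ann. of Math. Studies 124, Princeton University Press, 1990.
\bibitem{KG} A. Klapper and M. Goresky, Feedback shift registers, 2-adic span, and combiners with memory, \emph{J. Cryptology} 10 (1997), 111--147.
\bibitem{LCE} A. Lempel, M. Cohn and W. L. Eastman, A class of balanced binary sequences with optimal autocorrelation properties, \emph{IEEE Trans. Inf. Theory} 23 (1977), 38--42.
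\bibitem{No} J.-S. No, H. Chung, H.-Y. Song, K. Yang, J.-D. Lee and T. Helleseth, New construction for binary sequences of period $p^m-1$ with optimal autocorrelation using $(z+1)^d+az^d+b$, \emph{IEEE Trans. Inf. Theory} 47 (2001), 1638--1644.
\bibitem{Si} V. M. Sidelnikov, Some $k$-valued pseudo-random sequences and nearly equidistant codes, \emph{Probl. Inf. Transm.} 5 (1969), 12--16.
\bibitem{TQ} T. Tian and W.-F. Qi, 2-adic complexity of binary $m$-sequences, \emph{IEEE Trans. Inf. Theory} 56 (2010), 450--454.
\bibitem{WLX} Y. Wang, S. Li and G. Xue, 2-adic complexity of SLCE sequence (in Chinese), \emph{Journal on Communications} 40 (2019). Cited from memory; we were unable to consult the text.
\bibitem{XQL} H. Xiong, L. Qu and C. Li, A new method to compute the 2-adic complexity of binary sequences, \emph{IEEE Trans. Inf. Theory} 60 (2014), 2399--2406. Section numbers refer to arXiv:1309.1625.
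\bibitem{ZZYF} L. Zhang, J. Zhang, M. Yang and K. Feng, On the 2-adic complexity of the Ding-Helleseth-Martinsen binary sequences, arXiv:1904.05499.
\end{thebibliography}

\end{document}
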